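# Closed universal relations for reactive fermionic molecules

Claude

*Autonomous unpublished manuscript*

Ultracold polar molecules allow a chemical reaction to be followed inside a quantum degenerate gas [1–3]. The reaction rate in such a gas has been related to contacts, which measure short-range correlations [4–6]. However, this relation rests on an assumed form of the many-body wavefunction, has no error bound, and leaves the contacts undetermined. Here, we derive its leading term from the many-body Lindblad equation for dilute single-component fermions, and we evaluate the contact. The reactive potential may have any fixed strength, and the initial state may be arbitrarily correlated. We prove that the pair amplitude factorizes, with an error that is uniform in the particle number and controlled by the number of fast molecules. In a large box, the loss rate is then fixed by the exact complex scattering volume, the density, and the kinetic energy. When fast molecules can leave the trap, these results hold throughout the decay. They give a closed equation for the momentum distribution and a limit on the lifetime that no correlations can overcome.

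---

Chemical reactions both limit and probe ultracold molecular gases. Two KRb molecules that come close enough turn into K₂ and Rb₂ and leave the trap [2], so the decay of the particle number records how often pairs meet. In a degenerate gas [3], this depends on Fermi statistics and on the correlations of the gas, which a two-body calculation [7] does not capture.

For s-wave collisions, Braaten and Hammer related the loss rate to Tan's contact [4, 5]. He, Lv, Lin, and Zhou [6] treated finite-range p-wave reactions and obtained $\partial_tN=-(\hbar/8\pi^2M)\sum_{\nu=1}^3\kappa_\nu C_\nu$, with two-body parameters $\kappa_\nu$ and contacts $C_\nu$. The relation was later carried to reduced dimensions [8]. It assumes that the wavefunction factorizes whenever two molecules are close, and it predicts a rate only once the contacts are known. These have been calculated in thermal equilibrium [6, 9].

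Elastic p-wave collisions are too slow to maintain equilibrium, so rate equations for the momentum distribution have also been proposed [10–13]. They rely on effective interactions, selected diagrams, or a Gaussian ansatz for the state [14]. Rigorous results involving the exact scattering volume are available for the energy of gases without loss [15]. To our knowledge, neither the factorization nor a rate equation has been derived from the many-body dynamics for a reactive potential too strong for the Born approximation.

In this work, we derive both. The exclusion principle bounds the effect of all other molecules on a colliding pair, and the loss itself bounds the time that pairs spend at short distances. No expansion in the potential, thermal equilibrium, or closure of correlation functions is assumed.

We consider identical fermions in a periodic box of side $L$ and volume $V=L^3$, with

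$$H=\sum_{\bf k}\frac{\hbar^2k^2}{2M}n_{\bf k}+\frac12\int d{\bf R}\,d{\bf r}\,U(r)\,\Pi^\dagger\Pi,\qquad \Pi({\bf R},{\bf r})=a_{{\bf R}-{\bf r}/2}\,a_{{\bf R}+{\bf r}/2}.\tag{1}$$

The interaction is $U=U_R+iU_I=(\hbar^2/2Mr_0^2)\,u(r/r_0)$, where $u$ is a fixed bounded function that vanishes for $r>r_0$. We require that ${\rm Im}\,u\le0$ and that ${\rm Im}\,u$ stays away from zero in a core $r<r^*$. There is no condition on the size of $u$ or on the sign of its real part.

Let $K$ be a momentum comparable to the Fermi momentum. We call a molecule slow if $k\le K$ and fast otherwise, and denote the corresponding numbers by $N_<$ and $N_>$. Fast molecules may escape at a rate $\gamma\ge0$, which models a trap of finite depth [16]. The density matrix obeys

$$\hbar\partial_t\rho=-i(H\rho-\rho H^\dagger)-\int d{\bf R}\,d{\bf r}\,U_I\,\Pi\rho\Pi^\dagger+\hbar\gamma\sum_{k>K}\Big(a_{\bf k}\rho a_{\bf k}^\dagger-\frac12\{n_{\bf k},\rho\}\Big).\tag{2}$$

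For $\gamma=0$, this is the Lindblad equation of Ref. [6].

The small parameter is $\epsilon=Kr_0$. Errors are quoted in the units $\hbar=2M=K=1$, with $\epsilon\le1/4$ and $L\ge4$. The loss rate is then of order $\epsilon^3V$, and the lifetime is of order $\epsilon^{-3}$. The initial state is any density matrix with at most $c_0V$ molecules and $\langle N_>\rangle\le\epsilon^3V$. This includes every state of the slow modes. Constants in $\lesssim$ and $O(\cdot)$ depend only on $u$ and $c_0$.

Two objects describe a close pair. One is the zero-energy p-wave solution $\boldsymbol\varphi$, which defines the complex scattering volume $v_p\propto r_0^3$. The other is built from the slow part $b_{\bf R}$ of the field:

$$\boldsymbol\varphi({\bf r})={\bf r}\Big(1-\frac{3v_p}{r^3}\Big)\ \ \text{for } r>r_0,\qquad {\bf P}({\bf R})=b_{\bf R}\nabla b_{\bf R}.\tag{3}$$

Fix a time $t$, denote the average over $[0,t]$ by a bar, and write $\|A\|_\rho^2=\langle A^\dagger A\rangle$. The populations of fast molecules and of close pairs are measured by

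$$\delta^2=\frac{\overline{\langle N_>\rangle}}{\epsilon^2V},\qquad \lambda^2=1+\frac{\overline{\mathcal P}}{\epsilon^3V},\qquad \mathcal P=\int d{\bf R}\,d{\bf r}\,|U|\,\|\Pi\|_\rho^2 .\tag{4}$$

We write $A\simeq B$ if $\big|\int_0^s(A-B)\,dt'\big|\lesssim\epsilon^3Vt\,\Delta$ for all $s\le t$, where

$$\Delta=\lambda\,(\delta+\epsilon^{4/5})+\gamma\epsilon^{1/2}\delta+\epsilon^{-1/2}/t .\tag{5}$$

Thus $\Delta$ is a relative error on the scale of the loss rate. It contains no explicit dependence on the volume.

Our first result is that, whenever $\delta\le1$,

$$\int d{\bf R}\,d{\bf r}\,|U_I(r)|\,\big\|\Pi({\bf R},{\bf r})-\boldsymbol\varphi({\bf r})\cdot{\bf P}({\bf R})\big\|_\rho^2\simeq0,\qquad\gamma\langle N_>\rangle\simeq0,\tag{6}$$

$$\partial_t\langle N\rangle\simeq-\frac{\hbar}{8\pi^2M}{\rm Im}(v_p^{-1})\,C_1,\qquad C_1=192\pi^3|v_p|^2\int d{\bf R}\,\langle{\bf P}^\dagger\cdot{\bf P}\rangle .\tag{7}$$

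Equation (6) proves the factorization in the region where reactions occur. It also identifies the many-body factor, left unspecified in Ref. [6], as ${\bf P}$. The contact in Eq. (7) has the normalization of that work. The second part of Eq. (6) shows that escaping molecules carry a vanishing share of the loss.

The parameters $\delta$ and $\lambda$ can themselves be bounded from Eq. (2), as listed in Table I. Lines 1 and 2 cover potentials that absorb wherever they act, including the complex square well of Ref. [6] with any depth and any nonzero absorption. In line 2, the condition $\gamma\gg\epsilon$ says that a molecule of momentum $1/r_0$ leaves before it collides again. Line 3 covers every potential in our class, at the price of a much faster escape.

| Line | Interaction | Escape rate | Time | Bound on $\Delta$, up to a constant |
|---|---|---|---|---|
| 1 | $\lvert U\rvert\lesssim\lvert U_I\rvert$ | $\gamma=0$ | $\epsilon^{-1/2}\ll t\ll\epsilon^{-1}$ | $(\epsilon t)^{1/2}+\epsilon^{-1/2}/t$ |
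| 2 | $\lvert U\rvert\lesssim\lvert U_I\rvert$ | $\epsilon\ll\gamma\ll\epsilon^{-2}$ | $t\gg\epsilon^{-1/2}$ | $(\epsilon/\gamma)^{1/2}+\epsilon\gamma^{1/2}+\epsilon^{-1/2}/t$ |
| 3 | any | $\epsilon^{-1/2}\ll\gamma\ll\epsilon^{-2}$ | $t\ge\epsilon^{-3}$ | $\epsilon^{-1/2}/\gamma+\epsilon^{-1/5}\gamma^{-1/2}+\epsilon\gamma^{1/2}$ |

TABLE I. Regimes in which $\Delta\to0$ as $\epsilon\to0$, for every allowed initial state and every volume.

For $\gamma=0$ and $t\ge\epsilon^{-3}$, the error is controlled by the momentum distribution alone. It vanishes if $\overline{\langle N_>\rangle}\ll\epsilon^{7/2}V$. When $|U|\lesssim|U_I|$, the weaker condition $\overline{\langle N_>\rangle}\ll\epsilon^2V$ suffices. For comparison, the contact tail $C_1/k^2$ holds of order $\epsilon^5V$ molecules.

We now evaluate the contact. At a given instant, it depends on pairing and on density modulations. We prove that these contributions average out in every state. Let $\approx$ have the meaning of $\simeq$ with $\Delta$ replaced by

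$$\Delta'=\Delta+\big[L\,(t^{-1}+\lambda\epsilon^3)\big]^{1/3}+L^{-1/2}.\tag{8}$$

For $t\ge\epsilon^{-3}$, $\Delta'$ vanishes in line 2 when $1\ll L\ll\epsilon^{-3}$, which allows particle numbers $N\ll(Kr_0)^{-9}$. In line 3, $1\ll L\le\epsilon^{-2}$ suffices. In line 1, we need $1\ll L\ll t$. Our second result is

$$\partial_t\langle N\rangle\approx\frac{48\pi}{\hbar}\,{\rm Im}(v_p)\,\frac{\langle N_<E\rangle}{V},\tag{9}$$

where $E$ is the kinetic energy of the slow molecules in their center-of-mass frame. Equivalently, the time-averaged contact is $C_1=384\pi^3|v_p|^2M\langle N_<E\rangle/(\hbar^2V)$ to leading order. Setting $E=3Nk_BT/2$ recovers the leading high-temperature rate of Refs. [6, 7]. Equation (9) holds at any degeneracy and far from equilibrium.

The whole decay can now be predicted. Let $f_{\bf k}$ solve, on the slow modes,

$$\partial_tf_{\bf k}=\frac{12\pi\hbar}{MV}\,{\rm Im}(v_p)\sum_{\bf p}|{\bf k}-{\bf p}|^2f_{\bf p}f_{\bf k},\qquad f_{\bf k}(0)=\langle n_{\bf k}\rangle_0 .\tag{10}$$

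This is the inelastic Boltzmann equation proposed in Refs. [10–12]. We prove that, for all $s\le t$,

$$\frac1V\sum_{k\le K}\big|\langle n_{\bf k}\rangle_s-f_{\bf k}(s)\big|\lesssim e^{O(\epsilon^3t)}\big(D_0+\epsilon^3t\,\Delta'\big)^{1/2}.\tag{11}$$

Here $D_0$ is the largest initial variance of $V^{-1}\sum_{k\le K}o_{\bf k}n_{\bf k}$ over real weights $|o_{\bf k}|\le1$. By Wick's theorem, $D_0\lesssim1/V$ for every Gaussian state. A Slater determinant of separated wave packets, a paired state, and an ideal gas therefore decay identically if they share a momentum distribution.

Equation (9) also limits what any preparation can achieve. The exclusion principle bounds $E$ from below, so the density $n=\langle N\rangle/V$ obeys

$$n(s)\le n_0\Big[1+\frac{48\pi}{\hbar}|{\rm Im}\,v_p|\,n_0E_F\,s\Big]^{-3/5}+O(\epsilon^3t\,\Delta'),\qquad s\le t,\tag{12}$$

where $n_0$ and $E_F$ are the initial density and Fermi energy. This bound needs no condition on $D_0$. Its initial slope is attained by the Fermi sea, and no correlated state can be dark to the reaction.

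These results have definite limits. They give the leading order in $Kr_0$ at fixed $u$, and the constants have not been estimated numerically. They do not resolve the $C_2$ and $C_3$ terms of Ref. [6], nor a resonance at which $|v_p|/r_0^3$ diverges as $Kr_0\to0$. For $\gamma=0$ and times beyond line 1, they are conditional on the stated bound on $N_>$. We have not excluded, in that case, a cascade in which fast molecules multiply by hitting slow ones. Excluding it and including harmonic traps and long-range tails are natural next steps toward a complete microscopic theory of reacting quantum gases.

---

# Supplementary Material

**The Lindblad equation**

We set $\hbar=2M=K=1$ and write $W=-U_I$, ${\bf x}={\bf R}+{\bf r}/2$, and ${\bf y}={\bf R}-{\bf r}/2$. An integral without a measure runs over ${\bf R}$ and ${\bf r}$. We split the field into slow and fast parts, $a_{\bf x}=b_{\bf x}+c_{\bf x}$. A smeared fermion field has the operator norm $\|a(e)\|=\|e\|_2$, so $b_{\bf x}$ and its derivatives are bounded.

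The particle number is bounded, so Eq. (2) is a bounded perturbation of the evolution generated by $H_0=\sum k^2n_{\bf k}$. For a bounded even operator $O$ with bounded $[H_0,O]$, we have $\partial_t\langle O\rangle=\langle i[H_0,O]+\mathcal L_UO+\mathcal L_\gamma O\rangle$, where

$$\mathcal L_UO=\frac i2\int U^*\,\Pi^\dagger[\Pi,O]-\frac i2\int U\,[O,\Pi^\dagger]\Pi,\qquad \mathcal L_\gamma O=\frac\gamma2\sum_{k>1}\big(a_{\bf k}^\dagger[O,a_{\bf k}]+[a_{\bf k}^\dagger,O]a_{\bf k}\big).\tag{S1}$$

In particular,

$$\partial_t\langle N\rangle=-2\mathcal W-\gamma\langle N_>\rangle,\qquad\mathcal W=\int W\|\Pi\|_\rho^2 .\tag{S2}$$

Let $\|O\|_*$ be the supremum of $\|[O,a(e)]\|$ and $\|[O,a^\dagger(e)]\|$ over normalized $e$. This seminorm is invariant under the free evolution.

We call $O$ slow if it is an even polynomial in the slow modes. Then $\mathcal L_\gamma O=0$ and

$$[O,\Pi^\dagger]=[O,b_{\bf x}^\dagger b_{\bf y}^\dagger]+c_{\bf x}^\dagger[O,b_{\bf y}^\dagger]-c_{\bf y}^\dagger[O,b_{\bf x}^\dagger].\tag{S3}$$

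The first term has norm $\lesssim r\|O\|_*$, because $b_{\bf x}^\dagger b_{\bf y}^\dagger=b_{\bf x}^\dagger(b_{\bf y}^\dagger-b_{\bf x}^\dagger)$. Since $\int d{\bf r}\,|U|\lesssim\epsilon$,

$$\int|U|\,\big\|[O,\Pi^\dagger]^\dagger\big\|_\rho^2\lesssim\|O\|_*^2\,\big(\epsilon^3V+\epsilon\langle N_>\rangle\big).\tag{S4}$$

The same holds for $O^\dagger$. The Cauchy–Schwarz inequality now gives

$$|\langle\mathcal L_UO\rangle|\lesssim\|O\|_*\,\mathcal P^{1/2}\big(\epsilon^3V+\epsilon\langle N_>\rangle\big)^{1/2}.\tag{S5}$$

For $\delta\le1$, the time average of the right-hand side is $\lesssim\lambda\epsilon^3V\|O\|_*$.

We will use the slow operators $X_o=V^{-1}\sum_{k\le1}o_{\bf k}n_{\bf k}$, with real $|o_{\bf k}|\le1$. They obey $\|X_o\|\lesssim1$ and $\|X_o\|_*\le1/V$.

**Products of fermion fields**

We bound cubic operators through their anticommutators, following Ref. [17]. Let $\xi_j$ run over the $a_{\bf k}$ and $a_{\bf k}^\dagger$, and let $B=\sum\beta_{ijl}\xi_i\xi_j\xi_l$. Denote by $\partial_j$ the graded commutator with $\xi_j^\dagger$, which deletes a factor $\xi_j$.

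In $B^\dagger B$, move the factors of $B$ to the left of those of $B^\dagger$. The terms without contractions give $-BB^\dagger\le0$. Those with one contraction give $\sum_j(\partial_jB)(\partial_jB)^\dagger$. Those with two or three contractions involve $\partial_i\partial_jB$ and $\partial_i\partial_j\partial_lB$, which are single fields and numbers, so their total norm is $\lesssim\sum|\beta_{ijl}|^2$. For any unit vector $\Psi$, therefore,

$$\|B\Psi\|^2\lesssim\sum_j\|(\partial_jB)^\dagger\Psi\|^2+\sum_{ijl}|\beta_{ijl}|^2 .\tag{S6}$$

Let $\psi_i({\bf x})=V^{-1/2}\sum m_i({\bf k})e^{i{\bf k}\cdot{\bf x}}a_{\bf k}$, where $|m_i|\le1$ and each $m_i$ is supported in some ball of radius 3. Then $\|\psi_i\|\lesssim1$. We call $G=\int d{\bf x}\,\psi_1^\dagger\psi_2^\dagger\psi_3\psi_4$ an elementary quartic operator. It satisfies

$$\|G\|\lesssim V,\qquad\|G\|_*\lesssim1 .\tag{S7}$$

The first bound is immediate. For the second, the commutator of $G$ with $a(e)$ or $a^\dagger(e)$ consists of two terms $B=\int d{\bf x}\,\kappa\,\psi\psi\psi$, with $\|\kappa\|_2\le1$ and daggers suppressed. Each $\partial_jB$ is a sum of at most three normalized Fourier coefficients of operators $\kappa\,\psi\psi$, multiplied by numbers of modulus at most one. Parseval's identity bounds the first sum in Eq. (S6) by a constant times $\|\kappa\|_2^2$. The second sum is $\lesssim V^{-3}\cdot V^2\cdot V\|\kappa\|_2^2$.

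**Two-body problem**

The regular p-wave solution of $(-2\nabla^2+U)\boldsymbol\varphi=0$ cannot decay at infinity. Otherwise, Green's identity would give $\int d{\bf r}\,W|\boldsymbol\varphi|^2=0$, and the solution would vanish in the core and hence everywhere. It can therefore be normalized as in Eq. (3). Green's identity then gives

$$\frac13\int d{\bf r}\,U\,{\bf r}\cdot\boldsymbol\varphi=24\pi v_p,\qquad\frac13\int d{\bf r}\,W|\boldsymbol\varphi|^2=-24\pi\,{\rm Im}\,v_p\equiv g .\tag{S8}$$

By scaling, $g$ is a positive constant times $\epsilon^3$.

Let ${\bf h}=h(r)\hat{\bf r}$ be supported in $r\le\epsilon$, with $|h|\lesssim1/\epsilon$. The regular and decaying radial solutions are independent. Hence $(-2\nabla^2+U)\boldsymbol\chi^0={\bf h}$ has a regular solution proportional to $\hat{\bf r}/r^2$ for $r>\epsilon$. Scaling gives $|\boldsymbol\chi^0|\lesssim\epsilon^3/(\epsilon+r)^2$.

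Cut this solution off smoothly between $\ell/2$ and $\ell=\epsilon^{2/5}$, and call the result $\boldsymbol\chi$. Then

$$(-2\nabla^2+U)\boldsymbol\chi={\bf h}-\boldsymbol\zeta,\qquad\|\boldsymbol\chi\|_2\lesssim\epsilon^{5/2},\qquad\|\nabla^2\boldsymbol\chi\|_2\lesssim\epsilon^{1/2},\tag{S9}$$

where $\boldsymbol\zeta$ is supported in $\ell/2\le r\le\ell$ and $|\boldsymbol\zeta|\lesssim\epsilon^3\ell^{-4}$. Multiplying Eq. (S9) by $\boldsymbol\varphi$ and integrating gives

$$\int d{\bf r}\,\boldsymbol\zeta\cdot{\bf r}=\int d{\bf r}\,{\bf h}\cdot\boldsymbol\varphi+O(\epsilon^6/\ell^3).\tag{S10}$$

We also need the $L^1$ norm of the Fourier transform $\hat{\boldsymbol\chi}$. Splitting the integral at momentum $1/\epsilon$ and using the Cauchy–Schwarz inequality, we find $\|\hat{\boldsymbol\chi}\|_1\lesssim\epsilon^{-3/2}\|\boldsymbol\chi\|_2+\epsilon^{1/2}\|\nabla^2\boldsymbol\chi\|_2\lesssim\epsilon$.

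**Pair amplitude**

Let each component of ${\bf s}({\bf R})$ be a sum of a bounded number of products of two slow creation fields with bounded multipliers. Let $Z$ be $1$ or $X_o$. For $\boldsymbol\eta=\eta(r)\hat{\bf r}$ supported in $r\le1$, define

$$\mathcal A[\boldsymbol\eta]=Z\int{\bf s}({\bf R})\cdot\boldsymbol\eta({\bf r})\,\Pi({\bf R},{\bf r}),\qquad\mathcal A_0=Z\int d{\bf R}\,{\bf s}\cdot{\bf P}.$$

We prove that, for ${\bf h}$ as above,

$$\langle\mathcal A[{\bf h}]\rangle\simeq\Big(\frac13\int d{\bf r}\,{\bf h}\cdot\boldsymbol\varphi\Big)\langle\mathcal A_0\rangle .\tag{S11}$$

Correcting an observable with a scattering solution is familiar from work on dilute gases without loss [15, 18, 19]. Here, we follow the Lindblad evolution of $Q=\mathcal A[\boldsymbol\chi]\equiv ZQ_0$.

We first estimate a general $\mathcal A[\boldsymbol\eta]$. Expand

$${\bf s}({\bf x}-{\bf r}/2)=\sum_\mu\frac{(-{\bf r}/2)^\mu}{\mu!}\,\partial^\mu{\bf s}({\bf x}).\tag{S12}$$

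Each $\partial^\mu{\bf s}$ contains $O(2^{|\mu|})$ products of slow fields with bounded multipliers, so the series converges in norm. It follows that

$$J_{\bf x}=\int d{\bf r}\;{\bf s}({\bf x}-{\bf r}/2)\cdot\boldsymbol\eta({\bf r})\,a_{{\bf x}-{\bf r}}$$

has norm $\lesssim\|\boldsymbol\eta\|_2$. The same holds with $b$ in place of $a$.

By antisymmetry, $\Pi$ may be replaced inside $\mathcal A$ by $b_{\bf y}b_{\bf x}+(a_{\bf y}+b_{\bf y})c_{\bf x}$. Moreover, $b_{\bf y}b_{\bf x}={\bf r}\cdot{\bf P}+O(r^3)$ in norm. Therefore,

$$\langle\mathcal A[\boldsymbol\eta]\rangle=\Big(\frac13\int d{\bf r}\,\boldsymbol\eta\cdot{\bf r}\Big)\langle\mathcal A_0\rangle+O\Big(V\!\int d{\bf r}\,|\boldsymbol\eta|r^3+\|\boldsymbol\eta\|_2\sqrt{V\langle N_>\rangle}\Big).\tag{S13}$$

We next bound $Q$ as an operator. After inserting Eq. (S12), one annihilation field in $Q_0$ carries the multiplier $\widehat{{\bf r}^\mu\boldsymbol\chi}$. Divide its momentum space into unit cubes. For each cube, momentum conservation confines the other annihilation field to a ball of radius 3. Each piece is thus a sum of elementary quartic operators, weighted by the supremum of the multiplier on that cube.

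Because $\boldsymbol\chi$ is supported in the unit ball, the sum of these suprema is $\lesssim\|\widehat{{\bf r}^\mu\boldsymbol\chi}\|_1\le\|\hat{\boldsymbol\chi}\|_1$. The first step follows by writing the multiplier as its convolution with a fixed Schwartz function. The second is Bernstein's inequality. Equation (S7) now yields

$$\|Q_0\|\lesssim\epsilon V,\qquad\|Q\|_*\lesssim\epsilon .\tag{S14}$$

To compute the evolution, we use $[H_0,\Pi]=(\tfrac12\nabla_{\bf R}^2+2\nabla_{\bf r}^2)\Pi$, $[{\bf s},\Pi^\dagger]=0$, and

$$[a_{\bf y}a_{\bf x},H-H_0]=U(r)\,a_{\bf y}a_{\bf x}+\int d{\bf z}\,\big[U(|{\bf x}-{\bf z}|)+U(|{\bf y}-{\bf z}|)\big]\,a_{\bf z}^\dagger a_{\bf z}a_{\bf y}a_{\bf x}.$$

The two-body terms combine through Eq. (S9), and we obtain the exact identity

$$\partial_t\langle Q\rangle=-i\langle\mathcal A[{\bf h}]\rangle+i\langle\mathcal A[\boldsymbol\zeta]\rangle+\sum_{j=1}^5\langle\mathcal R_j\rangle .\tag{S15}$$

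We list the remainders, with bounds on $\overline{|\langle\mathcal R_j\rangle|}$ in units of $\epsilon^3V$.

1. $\mathcal R_1$ is $i\mathcal A[\boldsymbol\chi]$ with ${\bf s}$ replaced by $[H_0,{\bf s}]+\frac12\nabla^2{\bf s}$, which has the same form. Equation (S13) gives $\ell^2+\epsilon^{1/2}\delta$.

2. $\mathcal R_2=2i\int d{\bf x}\,d{\bf z}\,U(|{\bf x}-{\bf z}|)\,Za_{\bf z}^\dagger J_{\bf x}\,a_{\bf z}a_{\bf x}$, with $\boldsymbol\eta=\boldsymbol\chi$ in $J_{\bf x}$, contains the collisions with a third molecule. Since $\int d{\bf z}\,\|a_{\bf z}Z\|_\rho^2\lesssim V$, its expectation is $\lesssim\|\boldsymbol\chi\|_2(\epsilon V\mathcal P)^{1/2}$. This gives $\lambda\epsilon^{3/2}$.

3. $\mathcal R_3=\frac i2\int U^*\Pi^\dagger[\Pi,Q]$. As $Q$ commutes with $c_{\bf x}$, we have $[\Pi,Q]=[b_{\bf y}b_{\bf x},Q]+[b_{\bf y},Q]c_{\bf x}-[b_{\bf x},Q]c_{\bf y}$. The argument for Eq. (S5) applies, and Eq. (S14) gives $\lambda\epsilon$.

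4. $\mathcal R_4=-\frac i2\int U[Z,\Pi^\dagger]Q_0\Pi$. Equations (S4) and (S14), with $\|Z\|_*\le1/V$, give $\lambda\epsilon$.

5. $\mathcal R_5=\mathcal L_\gamma Q=-\gamma Z\int d{\bf x}\,J_{\bf x}c_{\bf x}$. This gives $\gamma\epsilon^{1/2}\delta$.

By Eq. (S13), $|\langle Q\rangle|\lesssim\epsilon^{5/2}V$. The integral of the left-hand side of Eq. (S15) therefore contributes $\epsilon^{-1/2}/t$ in the same units. All these terms are $\lesssim\Delta$, so $\langle\mathcal A[{\bf h}]\rangle\simeq\langle\mathcal A[\boldsymbol\zeta]\rangle$.

Finally, $\int d{\bf r}\,|\boldsymbol\zeta|r^3\lesssim\epsilon^3\ell^2$ and $\|\boldsymbol\zeta\|_2\lesssim\epsilon^3\ell^{-5/2}=\epsilon^2$. Equations (S13) and (S10) then give Eq. (S11), with a further error $\ell^2+\delta+(\epsilon/\ell)^3\lesssim\Delta$.

**Decay rate**

Take $O=VX_o^m$ with $m=1$ or $2$. This operator is Hermitian, commutes with $H_0$, and has $\|O\|_*\lesssim1$. Equation (S1) gives

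$$\partial_t\langle O\rangle={\rm Im}\int U\,\langle[O,\Pi^\dagger]\Pi\rangle .$$

By Eq. (S3) and Taylor's theorem, we may replace $[O,\Pi^\dagger]$ by ${\bf r}\cdot[O,{\bf P}^\dagger]$. The Cauchy–Schwarz inequality bounds the time-averaged error by a constant times $\epsilon^3V\lambda(\delta+\epsilon^2)$.

With ${\bf s}=[VX_o,{\bf P}^\dagger]$, we have

$$[O,{\bf P}^\dagger]=mX_o^{m-1}{\bf s}-(m-1)V^{-1}[VX_o,{\bf s}].$$

Both terms have the form required by Eq. (S11). Choosing ${\bf h}=U{\bf r}$ and using Eq. (S8), we obtain

$$\partial_t\langle VX_o^m\rangle\simeq{\rm Im}\big[24\pi v_p\,m\langle X_o^{m-1}G_o\rangle\big]+(m-1)\,O(\epsilon^3),\qquad G_o=\int d{\bf R}\,{\bf s}\cdot{\bf P}.\tag{S16}$$

For $o=1$ and $m=1$, this reads $\partial_t\langle N_<\rangle\simeq-2g\mathcal K$, where $\mathcal K=\int d{\bf R}\,\langle{\bf P}^\dagger\cdot{\bf P}\rangle$.

Now apply Eq. (S11) with ${\bf h}=W\boldsymbol\varphi^*$, ${\bf s}={\bf P}^\dagger$, and $Z=1$. It gives $\int W\langle(\boldsymbol\varphi\cdot{\bf P})^\dagger\Pi\rangle\simeq g\mathcal K$. Expanding the square, we find

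$$\mathcal F\equiv\int W\|\Pi-\boldsymbol\varphi\cdot{\bf P}\|_\rho^2\simeq\mathcal W-g\mathcal K .$$

Inserting these two relations into the number balance (S2), and using $\langle N_>\rangle_0\le\epsilon^3V$, we obtain

$$\langle N_>\rangle_s+\int_0^s\big(2\mathcal F+\gamma\langle N_>\rangle\big)\,dt'\lesssim\epsilon^3Vt\,\Delta .\tag{S17}$$

Every term on the left is nonnegative. This proves Eq. (6), and it shows that $\partial_t\langle N\rangle\simeq\partial_t\langle N_<\rangle\simeq-2g\mathcal K$.

In Ref. [6], $C_1$ is $(4\pi)^2$ times the squared amplitude multiplying $\varphi^{(0)}Y_{1m}$, summed over $m$ and over ordered pairs. There $\varphi^{(0)}=r^{-2}-r/(3v_p)$ outside the potential. Since $\boldsymbol\varphi=-3v_p\varphi^{(0)}\hat{\bf r}$, our amplitude gives $C_1=(4\pi)^2\,9|v_p|^2(4\pi/3)\,\mathcal K$. Equation (7) follows.

**Fast molecules**

We now prove Table I. The idea that absorption controls the time spent inside a potential goes back to Kato's theory of smooth perturbations [20].

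Suppose first that $|U|\lesssim W$, so that $\mathcal P\lesssim\mathcal W$. Equation (S5) gives $|\partial_t\langle N_<\rangle|\le\mathcal W+O(\epsilon^3V+\epsilon\langle N_>\rangle)$. With Eq. (S2),

$$\partial_t\langle N_>\rangle+\mathcal W+\gamma\langle N_>\rangle\le c\,\big(\epsilon^3V+\epsilon\langle N_>\rangle\big)\tag{S18}$$

for a constant $c$. For $\gamma=0$ and $1\le t\le1/\epsilon$, Grönwall's inequality yields $\delta^2\lesssim\epsilon t$ and $\lambda\lesssim1$. For $\gamma\ge2c\epsilon$ and $t\ge1$, integration yields $\delta^2\lesssim\epsilon/\gamma$ and $\lambda\lesssim1$. These are lines 1 and 2.

For a general potential, we show that

$$\mathcal P\lesssim\mathcal W+\epsilon^{-2}\langle N_>\rangle+\epsilon^3V .\tag{S19}$$

Let $\mathcal B$ be a ball of radius $\epsilon$ centered at ${\bf z}$. Let $n_{\mathcal B}$ count the molecules in it, and let $\theta_j$ project on $n_{\mathcal B}\ge j$. Then

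$$\mathcal P\lesssim\epsilon^{-5}\int d{\bf z}\,\langle n_{\mathcal B}(n_{\mathcal B}-1)\rangle .$$

Divide $\mathcal B$ into a fixed number $j_0$ of cells of diameter less than $r^*$. If $n_{\mathcal B}\ge2j_0$, at least $n_{\mathcal B}^2/(4j_0)$ pairs share a cell, and these pairs are counted by $\mathcal W$. The remaining configurations have $n_{\mathcal B}(n_{\mathcal B}-1)\le4j_0^2\theta_2$. Hence

$$\mathcal P\lesssim\mathcal W+\epsilon^{-5}\int d{\bf z}\,\langle\theta_2\rangle .$$

Choose an orthonormal basis $e_0,e_1,\dots$ on $\mathcal B$, with $e_0$ constant. At most one fermion occupies $e_0$, so

$$\langle\theta_2\rangle\le\sum_{j\ge1}\|a(e_j)\theta_2\|_\rho^2=\sum_{j\ge1}\|\theta_1a(e_j)\|_\rho^2\le2\int_{\mathcal B}d{\bf x}\,\|c_{\bf x}\|_\rho^2+2\langle n_{\mathcal B}\rangle\sum_{j\ge1}\|b(e_j)\|^2 .$$

The last step uses $\theta_1\le n_{\mathcal B}$ and the anticommutation of $a_{\bf x}$ with $b(e_j)$. A slow plane wave varies by $O(\epsilon)$ across $\mathcal B$, so $\sum_{j\ge1}\|b(e_j)\|^2\lesssim\epsilon^5$. Integrating over ${\bf z}$ proves Eq. (S19).

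For $t\ge\epsilon^{-3}$, Eq. (S2) gives $2\overline{\mathcal W}+\gamma\overline{\langle N_>\rangle}\le c_0\epsilon^3V$. Thus $\lambda\lesssim1+\epsilon^{-3/2}\delta$ in general, and $\lambda\lesssim1$ if $|U|\lesssim W$. This proves the statements for $\gamma=0$ below Table I. For $0<\gamma\le\epsilon^{-2}$, we also get $\delta^2\lesssim\epsilon/\gamma$ and $\lambda\lesssim\epsilon^{-1}\gamma^{-1/2}$, which gives line 3.

**Dephasing**

The operator $G_o$ is a finite sum of elementary quartic operators in the slow modes. We write one of them as

$$G=\frac1V\sum_{{\bf k}+{\bf p}={\bf k}'+{\bf p}'}m_1({\bf k})m_2({\bf p})m_3({\bf p}')m_4({\bf k}')\,a_{\bf k}^\dagger a_{\bf p}^\dagger a_{{\bf p}'}a_{{\bf k}'} .$$

Let $G_{\rm d}$ collect the terms with ${\bf k}'={\bf k}$ or ${\bf p}'={\bf k}$. Put $G(\tau)=e^{iH_0\tau}Ge^{-iH_0\tau}$ and $G_T=T^{-1}\int_0^Td\tau\,G(\tau)$. We claim that, for $T\ge L$,

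$$\|G_T-G_{\rm d}\|\lesssim V\,(L/T+1/L)^{1/2}.\tag{S20}$$

We use the large sieve inequality. If at most $\nu$ of the real numbers $\omega_j$ lie in any interval of length $1/T$, then any vector-valued $\Phi(\tau)$ obeys

$$\sum_j\Big\|\frac1T\int_0^Td\tau\,e^{-i\omega_j\tau}\Phi(\tau)\Big\|^2\lesssim\frac\nu T\int_0^Td\tau\,\|\Phi(\tau)\|^2 .\tag{S21}$$

To verify it, pass to the dual inequality and majorize the indicator of $[0,T]$ by $e^{1-\tau^2/T^2}$. The resulting Gram matrix is proportional to $e^{-T^2(\omega_i-\omega_j)^2/4}$, whose row sums are $\lesssim\nu$.

Write $G_T-G_{\rm d}=\sum_{\bf k}m_1({\bf k})\,a_{\bf k}^\dagger B_{\bf k}$, where

$$B_{\bf k}=\frac1V\sum_{{\bf k}'\ne{\bf k}\ne{\bf p}'}\sigma(k^2+p^2-k'^2-p'^2)\,m_2m_3m_4\,a_{\bf p}^\dagger a_{{\bf p}'}a_{{\bf k}'},\qquad\sigma(\omega)=\frac1T\int_0^Td\tau\,e^{i\omega\tau},$$

and ${\bf p}={\bf k}'+{\bf p}'-{\bf k}$. Set $\nu=V(L/T+1/L)$. By the Cauchy–Schwarz inequality, it suffices to show that $\sum_{\bf k}\|B_{\bf k}\Psi\|^2\lesssim\nu$ for unit vectors $\Psi$.

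We apply Eq. (S6). Each $\partial_jB_{\bf k}$ is a sum over one momentum, from which a bounded number of terms is excluded. Restoring them changes its norm by $O(1/V)$. After squaring and summing over ${\bf k}$ and $j$, this costs $O(1)$. There are then two kinds of terms.

* **Deleting $a_{\bf p}^\dagger$.** Up to a bounded factor, this leaves $(VT)^{-1}\int_0^Td\tau\,e^{i\omega\tau}F_{\bf q}(\tau)$. Here ${\bf q}={\bf k}+{\bf p}$, $\omega=2|{\bf k}-{\bf q}/2|^2+q^2/2$, and $F_{\bf q}=\int d{\bf x}\,e^{-i{\bf q}\cdot{\bf x}}\psi_3\psi_4$. At fixed ${\bf q}$, an interval of length $1/T$ in $\omega$ selects a spherical shell of bounded radius and volume $O(1/T)$. Thickening it by $O(1/L)$ shows that it contains $O(V/T+V/L)$ lattice points ${\bf k}$.

* **Deleting $a_{{\bf k}'}$.** This leaves the same expression with ${\bf q}={\bf k}-{\bf k}'\ne0$, $\omega=2{\bf k}\cdot{\bf q}-q^2$, and $\psi_2^\dagger\psi_3$ in $F_{\bf q}$. Since $q\ge2\pi/L$, the interval selects a slab of thickness $O(L/T)$, which contains $O(\nu)$ slow lattice points. Deleting $a_{{\bf p}'}$ is analogous.

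In both cases, Parseval's identity gives $\sum_{\bf q}\|F_{\bf q}(\tau)^\dagger\Psi\|^2\lesssim V^2$. Applying Eq. (S21) to the sum over ${\bf k}$ at fixed ${\bf q}$ then bounds the total by $O(\nu)$.

The last sum in Eq. (S6) contributes at most $V^{-2}\sum_{{\bf k},{\bf p},{\bf k}'}|\sigma|^2$. The shell count and $|\sigma(\omega)|\le\min(1,2/T|\omega|)$ bound the sum over ${\bf k}'$ by $O(\nu)$. This proves Eq. (S20).

We transfer this bound to the true dynamics by averaging, in the spirit of Ref. [21]. The slow operator $\tilde G=Z\int_0^Td\tau\,(1-\tau/T)\,G(\tau)$ satisfies

$$i[H_0,\tilde G]=Z(G_T-G),\qquad\|\tilde G\|\lesssim VT,\qquad\|\tilde G\|_*\lesssim T .$$

Integrating its equation of motion and using Eqs. (S5) and (S20), we obtain

$$\Big|\int_0^sdt'\,\langle Z(G-G_{\rm d})\rangle\Big|\lesssim Vt\,\Big[T\vartheta+(L/T+1/L)^{1/2}\Big],\qquad\vartheta=t^{-1}+\lambda\epsilon^3 .\tag{S22}$$

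If $L\vartheta\le1$, the choice $T=L^{1/3}\vartheta^{-2/3}$ makes the bracket $\lesssim\Delta'$. Otherwise $\Delta'\ge1$, and a bound $O(Vt\Delta')$ follows from Eq. (S7).

The diagonal part of $G_o$ is $VY_o$, where

$$Y_o=\frac1{V^2}\sum_{k,p\le1}o_{\bf k}\,|{\bf k}-{\bf p}|^2\,n_{\bf k}n_{\bf p}.$$

Equation (S16) therefore becomes

$$\partial_t\langle VX_o^m\rangle\approx-gV\,m\,\langle X_o^{m-1}Y_o\rangle,\qquad m=1,2 .\tag{S23}$$

For $o=1$, $V^2Y_o=2N_<E$. Together with Eq. (S17), this proves Eq. (9).

**Momentum distribution**

Let $x_o$ and $y_o$ denote $X_o$ and $Y_o$ evaluated on the solution $f$ of Eq. (10), so that $\partial_tx_o=-gy_o$. Define $D(s)=\sup_o\langle(X_o-x_o)^2\rangle_s$.

Each $f_{\bf k}$ decreases monotonically within $[0,1]$, so $x_o$ is bounded and has bounded total variation. We may thus combine the two cases of Eq. (S23), integrating the error term for $m=1$ by parts against $x_o$. The result is

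$$\langle(X_o-x_o)^2\rangle_s\le D_0-2g\int_0^sdt'\,\langle(X_o-x_o)(Y_o-y_o)\rangle+O(\epsilon^3t\Delta').$$

Expanding $|{\bf k}-{\bf p}|^2$ expresses $Y_o$ as five products of the form $X_{o'}X_{o''}$, with bounded coefficients. All these operators commute and are bounded, so $\|Y_o-y_o\|_\rho\lesssim D^{1/2}$. Grönwall's inequality gives

$$D(s)\lesssim e^{O(\epsilon^3t)}\,(D_0+\epsilon^3t\Delta').$$

Choosing $o_{\bf k}={\rm sgn}(\langle n_{\bf k}\rangle_s-f_{\bf k}(s))$ proves Eq. (11).

**Limit on the lifetime**

For any set of occupied modes, replace each lattice point by its cell in momentum space. Among regions of a given volume, a ball has the smallest second moment. Hence

$$E/V\ge\tfrac35(6\pi^2)^{2/3}(N_</V)^{5/3}-O(L^{-2}).$$

Put $n_<=\langle N_<\rangle/V$. Jensen's inequality and Eq. (S23) give, for $s_1\le s\le t$,

$$n_<(s)-n_<(s_1)\le-\frac65\,g\,(6\pi^2)^{2/3}\int_{s_1}^sdt'\,n_<^{8/3}+O(\epsilon^3t\Delta').\tag{S24}$$

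The first term on the right-hand side of Eq. (12), which we call $\tilde n(s)$, satisfies Eq. (S24) with equality and no error. Initially $n_<\le\tilde n$. If $n_<(s)>\tilde n(s)$, let $s_1$ be the last earlier time at which the two agree. Subtracting the two relations on $[s_1,s]$ gives $n_<(s)\le\tilde n(s)+O(\epsilon^3t\Delta')$. Equation (S17) bounds the density of fast molecules by the same error, and Eq. (12) follows.
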